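\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PR}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\df}{d_{\mathrm{free}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{ques}{Question}
\newtheorem{remark}{Remark}

\title{\textbf{Choose once: Costello's bound for fixed systematic\\ convolutional codes of low rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974, Costello proved a lower bound on the free distance achievable by systematic convolutional encoders. His encoders change at every time step, and it is natural to ask whether a fixed encoder can do as well. We study this question through a weighted count of tuples of sequences that satisfy a common linear recurrence. The count has the following consequences.
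\begin{enumerate}
\item Over every finite field, and for every rate $b/c\le 1/4$, almost all fixed systematic feedforward encoders of large memory meet Costello's systematic bound. This includes encoders with a single input.
\item The same holds at rates $1/3$ and $1/2$ when the field size exceeds an absolute constant. For rates $1/c$, this settles the question for all but finitely many pairs $(q,c)$.
\item Two random polynomials of degree less than $N$ with mildly biased coefficients share a factor of degree at least $\ell$ with probability $q^{-\ell+o(N)}$, as uniform polynomials do. This holds for $\ell\le\theta N$, where $\theta\to1$ as the bias tends to zero.
\end{enumerate}
We do not settle the remaining cases, which include binary codes of rates $1/3$ and $1/2$.
\end{abstract}

\section{Introduction}
A \emph{convolutional encoder} reads $b$ symbols of $\F_q$ at each time step and writes $c$ symbols. Each output is a linear function of the current input block and the $m$ preceding ones. We call $R=b/c$ the \emph{rate} and $m$ the \emph{memory}. The encoder is \emph{systematic} if $b$ of its outputs are copies of the current inputs. It is \emph{fixed}, or time-invariant, if it uses the same linear functions at every step. The basic measure of its quality is the \emph{free distance} $\df$, the least Hamming weight of the output on a nonzero input. We keep $q,b,c$ constant and ask how fast $\df$ can grow with $m$.

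\paragraph{Costello's bound.}
Costello~\cite{Cos74} analyzed encoders whose linear functions are drawn afresh at each step; see also~\cite{JZ15}. For systematic encoders, his argument gives $\df\ge(\Delta-o(1))m$, where
\begin{equation}\label{eq:Delta}
\Delta=\frac{cR(1-R)}{\log_q(1/z_R)},\qquad z_R=\frac{q^{1-R}-1}{q-1}.
\end{equation}
(Costello worked with $q=2$, and \eqref{eq:Delta} is the $q$-ary form.) His bound for nonsystematic encoders is $\Delta/(1-R)$. The same factor $1-R$ appears in the error exponents of Bucher and Heller~\cite{BH70}. Since the encoders used in practice are fixed, one would like to remove the time variation.

\begin{problem}\label{prob:main}
For given $q,b,c$, are there fixed systematic encoders with $\df\ge(\Delta-o(1))m$?
\end{problem}

\paragraph{Fixed encoders.}
The classical guarantee for fixed systematic encoders is of Gilbert--Varshamov type:
\[\df\ge \left(cH_q^{-1}(1-R)-o(1)\right)m,\]
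where $H_q$ is the $q$-ary entropy function (see~\cite{JZ15}). Its proof looks only at the first $m+1$ output blocks. By that time a fixed random encoder has used up all of its randomness, while a codeword may continue for much longer.

The closest earlier results that we know concern the nonsystematic bound. Chepyzhov, Smeets and Zigangirov~\cite{CSZ92} proved it for fixed binary codes of rate $2/4$. They extended work of Zigangirov and Massey, described in~\cite{CSZ92}, on long branch lengths and on rates $2/c$ with $c\ge5$.

One can make any encoder systematic by adjoining its inputs to its outputs. However, this does not reduce Problem~\ref{prob:main} to the nonsystematic problem. The table below compares the coefficients of $m$ for binary codes with one input.
\begin{center}
\begin{tabular}{c|c|c|c}
rate $1/c$ & Gilbert--Varshamov & nonsystematic Costello bound at rate $1/(c-1)$ & $\Delta$ (this paper)\\\hline
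$1/4$ & $0.858$ & $1.303$ & $1.357$\\
$1/5$ & $1.215$ & $1.810$ & $1.851$\\
$1/6$ & $1.586$ & $2.313$ & $2.347$
\end{tabular}
\end{center}

\subsection{Our contributions and applications}
Our main tool is an estimate for linear recurring sequences (Theorem~\ref{thm:moment}). It limits how often the multiples of a polynomial can be unusually light. We apply it to two questions.

\subsubsection{Fixed systematic encoders.}
An encoder with many inputs has many random polynomials feeding each output, which makes it resemble a time-varying encoder. With a single input, each output is fed by just one. This motivates a special case of Problem~\ref{prob:main}.

\begin{ques}\label{q:cost}
Do fixed systematic encoders of rate $1/c$ meet the bound \eqref{eq:Delta}?
\end{ques}

\paragraph{Our results.}
Theorem~\ref{thm:low} solves Problem~\ref{prob:main} for every $q$ and all $b,c$ with $b/c\le1/4$. In fact, all but an exponentially small fraction of encoders meet the bound. Theorem~\ref{thm:large} adds the rates $1/3$ and $1/2$ over sufficiently large fields. Thus the answer to Question~\ref{q:cost} is yes, with at most finitely many exceptional pairs $(q,c)$.

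\subsubsection{Common factors of biased polynomials.}
Two uniformly random polynomials over $\F_q$ of degree less than $N$ have a gcd of degree at least $\ell$ with probability about $q^{-\ell}$. For non-uniform coefficients, there are results on the low-degree factors of a single polynomial~\cite{HPX23} and on its distribution in residue classes~\cite{Por19,BKK23}. A large common factor is an exponentially rare event, so a small set of exceptional divisors could dominate it.

\begin{ques}\label{q:gcd}
Does the law $q^{-\ell}$ survive a constant bias in the coefficients when $\ell$ is linear in $N$?
\end{ques}

\paragraph{Our results.}
Theorem~\ref{thm:gcd} shows that it does, up to a factor $q^{o(N)}$, for mild biases and an explicit range of $\ell$. For example, if $q=2$ and each coefficient equals $1$ with probability $0.45$, the range is $\ell\le0.67N$. Some restriction on $\ell$ is necessary (Remark~\ref{rem:fail}).

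\subsubsection{Techniques.}
We use the MacWilliams identity~\cite{MS77} to pass from multiples of a polynomial to linear recurring sequences. We then use the classical fact that $2e$ consecutive terms determine a sequence of linear complexity $e$~\cite{Mas69}. Related spacing arguments underlie the Fourier estimates in~\cite{Por19,BKK23}. We need a version for tuples of sequences, in which the cost of describing their common recurrence is paid only once.

The exponential weighting of codewords comes from Costello's time-varying argument. Counting the divisors of a light polynomial is the standard route to the Gilbert--Varshamov bound for shortened cyclic codes, due to Kasami~\cite{Kas69}.

\subsection{Organization}
Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:overview} describes the plan of the proof. Section~\ref{sec:general} proves the estimate for recurring sequences. Section~\ref{sec:apps} addresses Questions~\ref{q:cost} and~\ref{q:gcd}, and Section~\ref{sec:open} lists what remains open. Elementary inequalities are checked in Appendix~\ref{app:ineq}.

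\section{Set-up}\label{sec:setup}
Logarithms are to base $q$, and $x^+=\max\{x,0\}$. Let $P_n$ be the space of polynomials in $\F_q[D]$ of degree less than $n$, identified with $\F_q^n$. For a polynomial or a vector of polynomials, $\wt$ counts the nonzero coefficients. A polynomial $h$ is \emph{normalized} if $h(0)=1$.

We will use the \emph{divisor bound}: a nonzero element of $P_n$ has $q^{o(n)}$ divisors. Indeed, there are $O(\sqrt n)$ monic irreducibles of degree at most $\frac12\log n$, each occurring with multiplicity less than $n$, and there are at most $2n/\log n$ irreducible factors of larger degree.

\paragraph{Encoders.}
Put $M=m+1$ and $s=c-b$, and note that $b(1-R)=sR$. A fixed systematic encoder is given by a $b\times s$ matrix $A$ with entries in $P_M$. It maps $u$ to $(u,uA)$. An input of infinite weight has an output of infinite weight, and shifting does not change weights. Hence
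\[\df(A)=\min\left\{\wt(u)+\wt(uA)\;:\;u\in\F_q[D]^b,\ u(0)\ne0\right\}.\]
From now on, an \emph{input} is a vector $u\in\F_q[D]^b$ with $u(0)\neq0$. Its degree is the largest degree of an entry. A \emph{random encoder} has independent entries that are uniform in $P_M$.

\paragraph{Recurring sequences.}
A polynomial $h=\sum_k h_kD^k$ acts on two-sided sequences $y\in\F_q^{\Z}$ by $(h*y)_t=\sum_k h_ky_{t+k}$. For normalized $h$ of degree $e$, let
\[Y(h)=\{y\in\F_q^\Z : h*y=0\}.\]
Since $h_0$ and $h_e$ are nonzero, this space has dimension $e$, and any $e$ consecutive coordinates determine an element of it. The common annihilator of a tuple of such sequences is generated by a unique normalized polynomial. We call this the \emph{minimal polynomial} of the tuple.

Fix a length $N$ and a parameter $\beta\in(0,1)$. Let $|y|$ be the number of nonzero entries among $y_0,\dots,y_{N-1}$, and define
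\[W(h)=\sum_{y\in Y(h)}\beta^{|y|},\qquad r=\log\left(1+(q-1)\beta\right),\qquad a=\log\left(1+(q-1)\beta^2\right).\]
Let $\mu_\beta$ be the distribution on $\F_q$ with mass $(1+(q-1)\beta)/q=q^{r-1}$ at $0$ and mass $(1-\beta)/q$ at every other element.

\begin{lemma}[MacWilliams identity]\label{lem:mac}
Let $h$ be normalized of degree $e\le N$. If $F\in P_N$ has independent coefficients drawn from $\mu_\beta$, then $\PR{h\mid F}=q^{-e}W(h)$.
\end{lemma}
\begin{proof}
The dual of $hP_{N-e}\subseteq\F_q^N$ consists of the restrictions of the $q^e$ elements of $Y(h)$. So for a nontrivial additive character $\chi$, the indicator of $h\mid F$ is $q^{-e}\sum_{y\in Y(h)}\chi(\langle y,F\rangle)$. Every nontrivial Fourier coefficient of $\mu_\beta$ equals $\beta$, so $\EE\,\chi(\langle y,F\rangle)=\beta^{|y|}$.
\end{proof}

\section{Overview of Our Techniques}\label{sec:overview}
\paragraph{Short inputs.}
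Let $u$ be an input of degree $\ell\le M$, and let $h$ be the gcd of its entries. If the entries of $uA$ were uniform in $P_{M+\ell}$, Costello's computation would apply unchanged. For a fixed random encoder they are instead uniform among the multiples of $h$. This multiplies the contribution of $u$ to his computation by $W(h)^s$. When $b=1$, the polynomial $h$ is a scalar multiple of $u$, so it has the largest possible degree for every input.

The factor $W(h)^s$ can be exponentially large. We show that its weighted average is only polynomially large. To do so, we expand it as a sum over $s$-tuples of sequences and reveal the sequences one at a time. Each new sequence is determined by a short window, unless it adds much to the degree of the minimal polynomial. When two such windows fit side by side, Cauchy--Schwarz replaces $\beta$ by $\beta^2$.

\paragraph{Long inputs.}
If $\ell\ge M$, then the first $M$ and last $M$ blocks of $uA$ are disjoint, and each of these two stretches is uniformly distributed. We bound their weights separately. The corresponding stretches of $u$ may overlap, so each end is credited with only half of the input weight that it sees. For $R\le1/4$, the two ends together have enough weight.

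\section{General Results}\label{sec:general}
Both estimates in this section are stated in terms of the function
\[
f(w)=\begin{cases}
aw, & 0\le w\le N/2,\\
a(N-w)+r(2w-N), & N/2\le w\le N,\\
rN+(w-N), & w\ge N.
\end{cases}
\]
It is continuous, with slopes $a$, $2r-a$ and $1$. We have $a\le r$ because $\beta<1$. We have $2r-a\le1$ because $(1+(q-1)\beta)^2\le q(1+(q-1)\beta^2)$ by Cauchy--Schwarz. Thus $f$ is convex, and $f(w)\le rw$ for $w\le N$.

\subsection{Sets determined by windows}
\begin{lemma}\label{lem:window}
Let $T\subseteq\F_q^\Z$, and suppose that no two distinct elements of $T$ agree on $w$ consecutive coordinates. Then $\sum_{y\in T}\beta^{|y|}\le q^{f(w)}$.
\end{lemma}
\begin{proof}
Suppose first that $w\le N/2$, and let $I=[0,w)$ and $J=[N-w,N)$. These intervals are disjoint, and restriction to either one is injective on $T$. By Cauchy--Schwarz,
\[\sum_{y\in T}\beta^{|y|}\le\Big(\sum_{y\in T}\beta^{2\wt(y_I)}\Big)^{1/2}\Big(\sum_{y\in T}\beta^{2\wt(y_J)}\Big)^{1/2}\le\left(1+(q-1)\beta^2\right)^w=q^{aw}.\]

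Next suppose that $N/2<w\le N$. Partition $T$ according to the restriction $x$ of $y$ to $[N-w,w)$. On each part, restriction to $[0,N-w)$ is injective, and so is restriction to $[w,N)$. As above, the part contributes at most $\beta^{\wt(x)}q^{a(N-w)}$. Summing $\beta^{\wt(x)}$ over $x\in\F_q^{2w-N}$ gives $q^{r(2w-N)}$.

Finally, if $w>N$, then each word on $[0,N)$ is the restriction of at most $q^{w-N}$ elements of $T$. So the sum is at most $q^{w-N}q^{rN}$.
\end{proof}

\subsection{Tuples with a common recurrence}
For normalized $h$, let $\Phi_s(h)$ be the sum of $\beta^{|y^{(1)}|+\dots+|y^{(s)}|}$ over all tuples $(y^{(1)},\dots,y^{(s)})$ with minimal polynomial $h$. Sorting the tuples in $Y(h)^s$ by minimal polynomial gives
\begin{equation}\label{eq:divsum}
W(h)^s=\sum_{k\mid h}\Phi_s(k).
\end{equation}
Here and below, sums over $h$ or $k$ range over normalized polynomials.

\begin{theorem}\label{thm:moment}
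For all integers $s\ge1$ and $e\ge0$,
\[\sum_{\deg h=e}\Phi_s(h)\le(e+1)^s\,q^{(s-1)f(e)+f(2e)}.\]
\end{theorem}
\begin{proof}
For $e=0$ both sides equal $1$, so assume $e\ge1$. Given a tuple counted on the left, let $h^{(j)}$ be the minimal polynomial of its first $j$ sequences, with $h^{(0)}=1$. Put $e_j=\deg h^{(j)}-\deg h^{(j-1)}$. These are nonnegative integers with sum $e$. There are at most $(e+1)^s$ choices for them, and we fix one.

Fix also $y^{(1)},\dots,y^{(j-1)}$, and let $T$ be the set of possible values of $y^{(j)}$. Every element of $T$ is annihilated by $h^{(j-1)}k$ for some normalized $k$ of degree $e_j$. The difference of two elements of $T$ is therefore annihilated by a normalized polynomial $h^{(j-1)}kk'$, whose degree is
\[\deg h^{(j-1)}+2e_j\le e+e_j.\]
If this difference vanishes on $e+e_j$ consecutive coordinates, it is zero. By Lemma~\ref{lem:window}, $\sum_{y\in T}\beta^{|y|}\le q^{f(e+e_j)}$.

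Summing over $y^{(s)},y^{(s-1)},\dots,y^{(1)}$ in turn, we find that our choice of $(e_j)$ contributes at most $q^{\sum_jf(e+e_j)}$. By convexity,
\[\sum_{j=1}^sf(e+e_j)\le\sum_{j=1}^s\left(\Big(1-\frac{e_j}{e}\Big)f(e)+\frac{e_j}{e}f(2e)\right)=(s-1)f(e)+f(2e).\qedhere\]
\end{proof}

\section{Applications}\label{sec:apps}
\subsection{Systematic encoders of rate at most $1/4$}

\begin{theorem}\label{thm:low}
Fix a prime power $q$, positive integers $b,c$ with $b/c\le1/4$, and $\eps>0$. With probability $1-q^{-\Omega(m)}$, a random fixed systematic encoder of memory $m$ has $\df\ge(\Delta-\eps)m$.
\end{theorem}

In this subsection and the next, we set
\[z=z_R,\qquad \beta=\frac{q^R-1}{q-1}.\]
Then $r=R$ and $1+(q-1)z=q^{1-R}$. Moreover $\mu_\beta(x)=q^{R-1}z^{\wt(x)}$ for $x\in\F_q$, and $z^{-\Delta}=q^{sR}$. We will need two elementary inequalities, which are proved in Appendix~\ref{app:ineq}.

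\begin{claim}\label{cl:a}
If $R\le1/2$, then $a\le R^2$. For every $R\in(0,1)$, we have $\Delta\le s(1-1/q)$.
\end{claim}

\begin{claim}\label{cl:zeta}
If $R\le1/4$, then there is a $\zeta\in(0,1)$ such that
\[\zeta^{-\Delta/2}\left(1+(q-1)\sqrt\zeta\right)^b\left(\frac{1+(q-1)\zeta}{q}\right)^s\le1.\]
\end{claim}

We begin by finding the distribution of the output on a short input.

\begin{lemma}\label{lem:image}
Let $u$ be an input of degree $\ell\le M$, let $h_u$ be the normalized gcd of its entries, and put $N=M+\ell$. Then
\[\EE_A\, z^{\wt(uA)}=q^{-sRN}W(h_u)^s.\]
\end{lemma}
\begin{proof}
Let $e=\deg h_u$, $u'=u/h_u$ and $\ell'=\ell-e$. Reorder the entries so that $\deg u'_1=\ell'$. The entries of $u'$ have gcd $1$, so any $v\in P_{M+\ell'}$ can be written as $\sum_iu'_ig_i$. By reducing $g_2,\dots,g_b$ modulo $u'_1$ and adjusting $g_1$, we may assume that $g_2,\dots,g_b\in P_{\ell'}\subseteq P_M$. Then $u_1'g_1\in P_{M+\ell'}$, so $g_1\in P_M$ as well.

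It follows that the linear map $g\mapsto\sum_iu_ig_i$ sends $P_M^b$ onto $h_uP_{N-e}$. Hence the $s$ entries of $uA$ are independent and uniform in this space. For one entry $v$, Lemma~\ref{lem:mac} gives
\[\EE\, z^{\wt(v)}=q^{-(N-e)}\sum_{x\in h_uP_{N-e}}z^{\wt(x)}=q^{-(N-e)}\cdot q^{(1-R)N}\cdot q^{-e}W(h_u)=q^{-RN}W(h_u).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:short}
Let $\ell\le M$ and $N=M+\ell$. Suppose that
\begin{equation}\label{eq:cond}
(s-1)f(e)+f(2e)\le sRe\qquad\text{for all }0\le e\le\ell.
\end{equation}
Then the probability that some input of degree $\ell$ has $\wt(u)+\wt(uA)\le(\Delta-\eps)m$ is at most $(M+1)^{s+1}z^{\eps m}$.
\end{proposition}
\begin{proof}
Let $h$ be normalized of degree $e\le\ell$. A multiple of $h$ in $P_{\ell+1}$ is determined by its first $\ell+1-e$ coefficients. Therefore
\[\sum_{u\in P_{\ell+1}^b,\ h\mid u}z^{\wt(u)}\le\left(1+(q-1)z\right)^{b(\ell+1-e)}=q^{sR(\ell+1-e)}.\]
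We combine this with Lemma~\ref{lem:image}, identity \eqref{eq:divsum} and Theorem~\ref{thm:moment}. Summing over inputs of degree $\ell$,
\begin{align*}
\EE_A\sum_u z^{\wt(u)+\wt(uA)}
&=q^{-sRN}\sum_uz^{\wt(u)}\sum_{h\mid h_u}\Phi_s(h)\\
&\le q^{-sRN}\sum_{e=0}^{\ell}q^{sR(\ell+1-e)}\sum_{\deg h=e}\Phi_s(h)\\
&\le(M+1)^{s+1}q^{-sRm}.
\end{align*}
The last step uses \eqref{eq:cond} and $N-\ell-1=m$. Since $q^{-sRm}=z^{\Delta m}$, Markov's inequality finishes the proof.
\end{proof}

For long inputs we use two observations.
\begin{itemize}
\item[(a)] For every input $u$, the vector $uA\bmod D^M$ depends only on $u\bmod D^M$ and $A$, and it is uniform in $P_M^s$. This is because some entry of $u$ is a unit modulo $D^M$.
\item[(b)] For an input $u$ of degree $\ell$, let $u^*=D^\ell u(1/D)$, and let $A^*=D^mA(1/D)$. Then $u^*$ is an input and $A^*$ is a random encoder. The product $u^*A^*$ is $uA$ with its $M+\ell$ blocks in reverse order.
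\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
First consider $\ell\le M$. For $e\le\ell$ we have $2e\le N$, so $f(e)=ae$ and $f(2e)\le2Re$. Since $s\ge3$ and $R\le1/4$, Claim~\ref{cl:a} gives
\[(s-1)a\le(s-1)R/4\le(s-2)R.\]
So \eqref{eq:cond} holds. By Proposition~\ref{prop:short} and a union bound over $\ell$, except with probability $q^{-\Omega(m)}$, all inputs of degree at most $M$ have output weight greater than $(\Delta-\eps)m$.

For the remaining inputs, define
\[\sigma_A(u)=\tfrac12\wt\left(u\bmod D^M\right)+\wt\left(uA\bmod D^M\right).\]
Take $\zeta$ from Claim~\ref{cl:zeta}. By (a),
\[\EE_A\sum_{u\in P_M^b,\ u(0)\ne0}\zeta^{\sigma_A(u)}\le\left(\left(1+(q-1)\sqrt\zeta\right)^b\left(\frac{1+(q-1)\zeta}{q}\right)^s\right)^M\le\zeta^{\Delta M/2}.\]
Thus, except with probability $\zeta^{\eps m/2}$, every input $u$ of any degree has $\sigma_A(u)>(\Delta-\eps)m/2$. The same statement holds for $A^*$.

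Suppose that both events occur, and let $u$ have degree $\ell\ge M$. The first $M$ and last $M$ blocks of $uA$ are disjoint. Each coefficient of $u$ is counted at most once in each of $\sigma_A(u)$ and $\sigma_{A^*}(u^*)$, with weight $1/2$. So by (b),
\[\wt(u)+\wt(uA)\ge\sigma_A(u)+\sigma_{A^*}(u^*)>(\Delta-\eps)m.\qedhere\]
\end{proof}

\subsection{Rates $1/3$ and $1/2$ over large fields}
We have not tried to optimize the field size in the next theorem. It does not depend on $m$ or $\eps$.

\begin{theorem}\label{thm:large}
The conclusion of Theorem~\ref{thm:low} also holds when $b=1$, $c\in\{2,3\}$ and $q>2^{27}$.
\end{theorem}
\begin{proof}
Here $s\in\{1,2\}$ and $R=1/(s+1)$. If $e\le\ell\le M/3$, then $2e\le N/2$, and Claim~\ref{cl:a} gives
\[(s-1)f(e)+f(2e)=(s+1)ae\le Re\le sRe.\]
So Proposition~\ref{prop:short} handles these degrees. Since $\Delta<s$, it now suffices to show that $w:=\wt(u)+\wt(uA)$ is at least $sM$ for all inputs of degree $\ell>M/3$.

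There are at most $2^{3M}q^{(s-1/9)M}$ words in $\F_q^{(s+1)M}$ of weight less than $(s-1/9)M$. By (a), each of them arises as $(u,uA)\bmod D^M$ for some input $u$ with probability at most $q^{-sM}$. Also $8q^{-1/9}<1$. Using (b) as well, we conclude that with probability $1-q^{-\Omega(m)}$, every input satisfies
\begin{equation}\label{eq:ends}
\wt\left((u,uA)\bmod D^M\right)\ge\left(s-\tfrac19\right)M\quad\text{and}\quad\wt\left((u^*,u^*A^*)\bmod D^M\right)\ge\left(s-\tfrac19\right)M.
\end{equation}
The two sets of coordinates in \eqref{eq:ends} share at most $\min\{\ell+1,M\}$ coefficients of $u$, and $s(M-\ell)^+$ coefficients of $uA$.

Suppose that $s=2$. At most $5M/3+1$ coordinates are shared, so
\[w\ge\tfrac{34}{9}M-\tfrac53M-1\ge2M\qquad\text{for }M\ge9.\]

Suppose that $s=1$, so that $A$ is a single polynomial $g$. If $\ell\ge2M$, then no coordinates are shared, and $w\ge16M/9$. For $M/3<\ell<2M$ we need a third inequality. There are at most $2^{3M}q^{8M/9}$ nonzero elements of $P_{3M}$ of weight less than $8M/9$, and each has $q^{o(M)}$ divisors. So with probability $1-q^{-\Omega(m)}$, the polynomial $g$ is nonzero and divides none of them. In that case $\wt(ug)\ge8M/9$.

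Add this to the two inequalities in \eqref{eq:ends}. Every coordinate is counted at most twice, except for $(M-\ell)^+\le2M/3$ coefficients of $ug$, which are counted three times. Hence $2w+2M/3\ge8M/3$, that is, $w\ge M$.
\end{proof}

\subsection{Common factors of biased polynomials}
We now turn to Question~\ref{q:gcd}, and $\beta$ is again a free parameter. For $q=2$, a sample from $\mu_\beta$ equals $1$ with probability $(1-\beta)/2$. By convention, $\deg\gcd(0,0)=\infty$.

\begin{theorem}\label{thm:gcd}
Fix $q$ and $\beta\in(0,1)$ with $a+2r\le1$, and let
\[\gamma=\frac{1-a}{1+2r-a},\qquad\theta=(1-r)\gamma.\]
Let $F,F'\in P_N$ have independent coefficients drawn from $\mu_\beta$. Then, uniformly for $0\le\ell\le\theta N$,
\[\PR{\deg\gcd(F,F')\ge\ell}=q^{-\ell+o(N)}.\]
\end{theorem}
\begin{proof}
For the upper bound, we work with polynomials in $P_n$ for any $n\le N$, defining $f$ and $W$ with length $n$. Let $p(n,e)$ be the probability that $F\ne0$ and that $F,F'$ have a common normalized divisor of degree $e$. We bound it in two ways.

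The hypothesis gives $1/2\le\gamma<1$. The convex function $f(e)+f(2e)-e$ vanishes at $e=0$. On $[n/2,n]$ it equals $(1+2r-a)e-(1-a)n$, so it also vanishes at $e=\gamma n$. It is therefore nonpositive in between. For $e\le\gamma n$, Lemma~\ref{lem:mac}, identity \eqref{eq:divsum} and Theorem~\ref{thm:moment} give
\begin{equation}\label{eq:small}
p(n,e)\le q^{-2e}\sum_{\deg h=e}W(h)^2\le q^{-2e}\sum_{j=0}^eq^{e-j}\sum_{\deg k=j}\Phi_2(k)\le(e+1)^3q^{-e}.
\end{equation}

For the second bound, fix $F\ne0$ and one of its $q^{o(N)}$ normalized divisors $h$, of degree $e$. Given the top $n-e$ coefficients of $F'$, exactly one choice of the others makes $F'$ a multiple of $h$. No atom of $\mu_\beta$ exceeds $q^{r-1}$, so for every $e$,
\begin{equation}\label{eq:big}
p(n,e)\le q^{-(1-r)e+o(N)}.
\end{equation}

Now return to length $N$. We have $\PR{F=0}=q^{-(1-r)N}\le q^{-\ell}$. If $F\ne0$ and the gcd has degree at least $\ell$, write the gcd as $D^th$, where $h$ is normalized of degree $e$ and $t+e\ge\ell$. The first $t$ coefficients of both polynomials vanish with probability $q^{-2(1-r)t}\le q^{-t}$, since $r\le1/2$. So each pair $(t,e)$ contributes at most $q^{-t}p(N-t,e)$. If $e\le\gamma(N-t)$, this is at most $q^{-\ell+o(N)}$ by \eqref{eq:small}. Otherwise the same bound follows from \eqref{eq:big}, because
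\[t+(1-r)e\ge t+\theta(N-t)\ge\theta N\ge\ell.\]
There are at most $N^2$ pairs $(t,e)$, which proves the upper bound.

For the lower bound, there are at least $q^\ell/2$ normalized $h$ of degree $\ell$. Since $W(h)\ge1$, Lemma~\ref{lem:mac} gives $\PR{h\mid F'}\ge q^{-\ell}$. Since $\theta<1-r$, for large $N$ it also gives
\[\PR{h\mid F,\ F\ne0}\ge q^{-\ell}-q^{-(1-r)N}\ge q^{-\ell}/2.\]
Let $Z$ count the common normalized divisors of degree $\ell$ when $F\neq0$, and let $Z=0$ when $F=0$. Then $\EE Z\ge q^{-\ell}/4$, while $Z\le q^{o(N)}$ always. Hence $\PR{Z>0}\ge q^{-\ell-o(N)}$.
\end{proof}

\begin{remark}\label{rem:fail}
The event that $F=F'$ and $\deg F=N-1$ has probability $\Theta(q^{-(1-a)N})$. So $\theta$ cannot be replaced by any constant in $(1-a,1)$.
\end{remark}

\section{Open Questions}\label{sec:open}
Our solution of Problem~\ref{prob:main} is partial, and several questions remain.
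\begin{enumerate}
\item Do fixed binary systematic encoders of rates $1/3$ and $1/2$ meet \eqref{eq:Delta}? At these rates, inputs of degree close to $m$ are too long for condition \eqref{eq:cond} and too short for the two-ended argument.
\item What happens for $b\ge2$ and $R>1/4$? When $\ell>M$, the output space in Lemma~\ref{lem:image} is no longer determined by the gcd of the input, so Theorem~\ref{thm:moment} would need to be extended.
\item What is the largest $\theta$ for which Theorem~\ref{thm:gcd} holds? For fixed $q$ and small $\beta$, we have shown that $1-\theta$ lies between $\Omega(\beta^2)$ and $O(\beta)$.
\end{enumerate}

\appendix
\section{Missing Proofs from Section~\ref{sec:apps}}\label{app:ineq}
\subsection{Proof of Claim~\ref{cl:a}}
Put $t=\ln q$. For $R\le1/2$, convexity gives $\sinh(Rt/2)\le2R\sinh(t/4)$. Hence
\[(q-1)\beta^2=\frac{(q^R-1)^2}{q-1}=2\exp\left(\left(R-\tfrac12\right)t\right)\frac{\sinh^2(Rt/2)}{\sinh(t/2)}\le4R^2\tanh(t/4)\le R^2t.\]
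Since $\ln(1+x)\le x$, we get $a\le(q-1)\beta^2/t\le R^2$.

For the second statement, $\Delta/s=R/\log(1/z_R)$, and
\[\log(1/z_R)=\int_0^R\frac{d\rho}{1-q^{\rho-1}}.\]
The integrand is increasing, and it equals $(1-1/q)^{-1}$ at $\rho=0$. So $\Delta/s$ is a decreasing function of $R$ and is at most $1-1/q$.\qed

\subsection{Proof of Claim~\ref{cl:zeta}}
Taking $s$-th roots, we must find $\zeta$ for which
\[B:=\zeta^{-\Delta/(2s)}\left(1+(q-1)\sqrt\zeta\right)^{b/s}\cdot\frac{1+(q-1)\zeta}{q}\le1.\]
We have $b/s\le1/3$ and $\Delta/s\le1-1/q$.

\paragraph{The case $q=2$.}
Take $\zeta=1/4$, so that $B=2^{\Delta/s}(3/2)^{b/s}(5/8)$. If $R\le1/5$, then $b/s\le1/4$, and
\[B\le2^{1/2}(3/2)^{1/4}(5/8)<0.98.\]
If $1/5\le R\le1/4$, then $\Delta/s$ is at most its value at $R=1/5$, which is less than $0.463$. So
\[B\le2^{0.463}(3/2)^{1/3}(5/8)<0.99.\]

\paragraph{The case $q=3$.}
Take $\zeta=1/4$ again. Then $B\le2^{2/3}\cdot2^{1/3}\cdot\frac12=1$.

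\paragraph{The case $q\ge4$.}
Take $\zeta=1/q$. Then
\[B^3\le q^{-\frac32-\frac{3}{2q}}\left(1+\frac{q-1}{\sqrt q}\right)\left(2-\frac1q\right)^3.\]
For $q=4,5,7,8,9$, the right-hand side is less than $0.996$, $0.90$, $0.75$, $0.69$ and $0.64$, respectively. For $q\ge11$, it is at most $8(1+\sqrt q)q^{-3/2}<0.95$.\qed

\end{document}
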